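\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cG{\mathcal{G}}
\newcommand\cS{\mathcal{S}}

\begin{document}

\title[A comparison principle with L\'evy white noise]{A Comparison Principle for Porous Medium Equations Driven by Multiplicative L\'evy White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong existence, pathwise uniqueness and a comparison principle are proved for local and nonlocal porous medium equations driven by multiplicative space-time L\'evy white noise of infinite variation, in every space dimension. The jumps are positive, the noise coefficient is bounded, nondecreasing and H\"older continuous, and the exponents satisfy an explicit condition. The main tool is an energy estimate for linear equations with measurable random coefficients and Poisson point sources.
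\end{abstract}

\section{Introduction}

This paper establishes a comparison principle for the equation
\begin{equation}\label{SPDE}
du_t=\{\cL\Phi(u_t)+f(x,u_t)\}\,dt+\sigma(u_{t-})\,dL_t,\qquad u_0=\psi,
\end{equation}
in a bounded open set $Q\subset\bR^d$, where $\cL$ is a symmetric differential or integro-differential operator and $L$ is a space-time L\'evy white noise. In the model case $\cL$ is the Dirichlet Laplacian, $\Phi(r)=|r|^{m-1}r$ with $m\ge1$, and $L$ is $\alpha$-stable with positive jumps, $1<\alpha<2$. Each jump then adds a Dirac mass to $u$, and the sum of the jumps in any space-time cube is infinite. For $d\ge2$ a Dirac mass is not in $H^{-1}$, so the variational theory does not apply. There is no mild formulation either, because $\Phi$ is nonlinear.

Let $\sigma$ be bounded, nondecreasing and $\gamma$-H\"older continuous. We show that the solutions of the regularized equations converge to a limit which does not depend on the regularization. This limit is the only solution of \eqref{SPDE} that can be reached by approximation, and it depends monotonically on $\psi$ and $f$. For every $m$, $d$ and $\gamma$ this holds for $\alpha$ in an explicit interval $(1,\alpha_0)$. The energy estimate behind these results is proved in Section 2. Section 3 contains the main theorems, Section 4 collects facts on the regularized equations, and Section 5 gives the proofs of the main theorems.

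Comparison theorems for SPDEs with Wiener noise go back to \cite{Ko} and \cite{DP}; see also \cite{Kr}. Dareiotis and Gy\"ongy \cite{DG} proved one for stochastic integro-differential equations with a linear leading part, $L_2$-valued jumps and a nondecreasing jump map. Our monotonicity condition on $\sigma$ is the white noise form of theirs. For L\'evy white noise the existing theory is semilinear and relies on the heat kernel: see \cite{SLB}, \cite{Ch}, \cite{BCL} for Lipschitz coefficients, \cite{NX} for comparison when $d=1$, and \cite{My}, \cite{YZ} for H\"older coefficients. Porous medium equations with Hilbert space valued L\'evy noise are treated in \cite{BM} and \cite{WZ}. An $L_1$-theory for spatially regular Wiener noise is given in \cite{DGG1}, and existence for Gaussian white noise and $d=1$ in \cite{DGG2}. We know of no earlier uniqueness or comparison theorem for a quasilinear equation with multiplicative space-time white noise when $d\ge2$.

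We use several known ideas. Treating large jumps by monotonicity and small jumps by a quadratic estimate is familiar for one-dimensional SDEs \cite{FL}, \cite{LM}. The $H^{-1}$ estimate for $\partial_tw=\Delta(aw)$ with measurable $a$ is the duality estimate of \cite{PS}. Lemma \ref{dirac} adapts Pierre's comparison of potentials \cite{P}. Defining solutions as limits of approximations is customary for equations with measure data \cite{BG}. The new step is to carry each point source separately until it has spread out, and to replace it in the energy by the profile into which it is going to spread.

We end with the notation. Fix $T>0$, $K\ge1$, $D>0$, $\alpha\in(1,2)$ and a filtered probability space $(\Omega,\mathscr F,(\mathscr F_t),P)$ satisfying the usual conditions. The norms of $L_q(Q)$ and $L_q(\Omega\times(0,T)\times Q)$ are denoted by $|\cdot|_q$ and $\|\cdot\|_q$. Convergence in measure refers to $P\times dt\times dx$. Let $Q_1$ be the unit neighbourhood of $Q$, and let $N$ be an $\mathscr F_t$-Poisson random measure on $(0,T]\times Q_1\times(0,\infty)$ with intensity $dt\,dy\,\nu(dz)$, where
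\begin{equation}\label{tail}
\nu((z,\infty))\le Kz^{-\alpha}\qquad\text{for all }z>0.
\end{equation}
We write $\tilde N$ for the compensated measure and $L(dt,dy)=\int z\,\tilde N(dt,dy,dz)$. A \emph{mollifier} is a bounded probability density $\rho$ supported in the unit ball.

The operator $\cL$ is self-adjoint in $L_2(Q)$, and $P_t=e^{t\cL}$ has a kernel satisfying
\begin{equation}\label{kernel}
0\le p_t(x,y)\le Kt^{-D/2}e^{-t/K},\qquad\int_Qp_t(x,y)\,dy\le1.
\end{equation}
By Nash's inequality this holds with $D=d$ for the Dirichlet realization of $\operatorname{div}(A\nabla\cdot)$, where $A$ is symmetric, bounded, measurable and uniformly elliptic, with or without an added symmetric jump part. It holds with $D=d/s$ for $-(-\Delta)^s$, $0<s<1$. The operator $\cG=(-\cL)^{-1}$ is positive and bounded in every $L_q(Q)$. For $\lambda\ge0$, let $\bH_\lambda$ be the completion of $L_2(Q)$ in the norm $(w,(\lambda-\cL)^{-1}w)^{1/2}$, and set $\bH=\bH_0$. Equations are understood in the triple $L_2\hookrightarrow\bH_\lambda\hookrightarrow L_2^*$, in which $\langle(\cL-\lambda)g,w\rangle=-(g,w)$ for $g,w\in L_2(Q)$. Finally, $m'=m/(m-1)\in(1,\infty]$.

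\section{An energy estimate for equations with point sources}

In this section $D\ne2$, $p:=\min(2,1+2/D)>\alpha$ and $m\ge1$. For a mollifier $\rho$ and $\lambda\ge0$ we consider
\begin{equation}\label{lin}
dw_t=(\cL-\lambda)(a_tw_t)\,dt+\iint z\,\xi_t(x,z)\rho(x-y)\,\tilde N(dt,dy,dz),\qquad w_0=0.
\end{equation}

\begin{assumption}\label{Alin}
(i) $\xi$ is bounded and predictable, and vanishes unless $\delta<z\le z_0$, for some constants $0<\delta<z_0$.

(ii) $a\ge0$ and $w$ are progressively measurable and almost surely bounded, and \eqref{lin} holds.

(iii) There are constants $\kappa\in(0,1]$ and $\ell\ge0$ such that $|w|\le\ell$ wherever $a<\kappa$.
\end{assumption}

Set
\[
[\xi]_q^q=z_0^{\alpha-p}\int_{(0,z_0]}\|\xi(\cdot,z)\|_q^q\,z^p\,\nu(dz).
\]
By \eqref{tail}, the measure $z_0^{\alpha-p}z^p\nu(dz)$ on $(0,z_0]$ has mass at most $Kp/(p-\alpha)$. In particular $[\xi]_q\le C[\xi]_{q'}$ for $q\le q'$.

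\begin{theorem}\label{energy}
Let Assumption \ref{Alin} hold. The constants $C$ below depend only on $K,D,\alpha,m,T$ and $|Q|$.

(i) If $D<2$, then $\|aw^2\|_1\le C(1+\lambda)^{D/2-1}z_0^{2-\alpha}[\xi]_2^2$.

(ii) Let $D>2$ and $\lambda=0$, and let $\theta>0$ be such that $\beta:=z_0^{p-\alpha}/(\kappa\theta^p)\le1$. Then $w=\bar w+h$, where, with $X=[\xi]_{2m}$,
\begin{align}
\|(a\vee\kappa)h\|_1&\le C\kappa\theta\beta X,\label{e1}\\
\|a\bar w^2\|_1&\le C\|1+a\|_{m'}\theta^2\beta^{1/m}X^2+C\ell\kappa\theta\beta X.\label{e2}
\end{align}
\end{theorem}

No constant depends on $\rho$ or $\delta$, and $a$ may depend on the past of the noise in any way. Part (ii) rests on the next two lemmas, in which $c=c_t(x)$ is deterministic, measurable and bounded, and $c\ge\kappa$.

\begin{lemma}\label{lions}
Let $k\ge0$, $h_0\in L_2(Q)$ and $g\in L_2((0,T)\times Q)$. Then $\partial_th=(\cL-k)(ch)+g$ has a unique solution in $L_2((0,T)\times Q)\cap C([0,T];\bH)$ with initial value $h_0$. It is nonnegative if $h_0$ and $g$ are.
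\end{lemma}

\begin{proof}
The form $(ch,\tilde h)$ is bounded and coercive on $L_2(Q)$, so Lions' theorem applies in $L_2\hookrightarrow\bH_k\hookrightarrow L_2^*$. The solution is the weak limit of the implicit Euler scheme in which $c$ and $g$ are averaged over each step. A step of length $\varepsilon$ solves $(c^{-1}+\varepsilon(k-\cL))(ch)=\phi$, and the operator on the left has a positive inverse.
\end{proof}

Fix an integer $J>D/2$. For $\tau>0$ set $R=(1-\tau\cL)^{-1}$ and $\tilde R=(\frac12-\tau\cL)^{-1}$. Then
\[
\tilde R^J=\frac1{(J-1)!}\int_0^\infty s^{J-1}e^{-s/2}P_{\tau s}\,ds,
\]
and similarly for $R$. Hence $0\le R\le\tilde R$ as kernels, $R$ is a contraction in each $L_q(Q)$, and $\tilde R^J$ has norm at most $2^J$ there. For $D>2$, \eqref{kernel} gives
\begin{equation}\label{res}
|\tilde R^J\mu|_\infty\le C\tau^{-D/2}|\mu|_1,\qquad
|R^J\mu|_\bH^2=(\mu,R^{2J}\cG\mu)\le C\tau^{1-D/2}|\mu|_1^2 .
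\end{equation}

\begin{lemma}\label{source}
For $\mu\in L_2(Q)$ there are functions $h$ and $\Pi$, whose values at time $t$ depend only on $\mu$ and $(c_s)_{s\le t}$, such that $h_0=\mu$, $\Pi_0=R^J\mu$ and
\[
\partial_t(h-\Pi)=\cL(ch),\qquad\int_0^T|c_th_t|_1\,dt\le J\tau|\mu|_1,\qquad|\Pi_t|\le e^{-\kappa t/(2\tau)}\tilde R^J|\mu|.
\]
\end{lemma}

\begin{proof}
Put $h^0=0$ and solve successively
\[
\tau\partial_th^i=-(1-\tau\cL)(ch^i)+ch^{i-1},\qquad i=1,\dots,J,
\]
with $h^1_0=\mu$ and $h^i_0=0$ for $i>1$. Set $h=\sum_ih^i$, $\Pi^i=\sum_{l\le i}R^{i-l+1}h^l$ and $\Pi=\Pi^J$. The sums telescope:
\[
\tau\partial_th=\tau\cL(ch)-ch^J,\qquad\tau\partial_t\Pi^i=-ch^i.
\]
This gives the equation for $h-\Pi$. Everything is linear in $\mu$, so for the estimates we may assume $\mu\ge0$. Then $h^i\ge0$ by Lemma \ref{lions}, and $\int_0^Tch^i\,dt\le\tau\Pi^i_0=\tau R^i\mu$. Next, $0\le\Pi\le\tilde\Pi:=\sum_l\tilde R^{J-l+1}h^l$. Since $1-\tau\cL=\tilde R^{-1}+\frac12$, we have
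\[
\tau\partial_t\tilde\Pi=-ch^J-\tfrac12\sum_l\tilde R^{J-l+1}(ch^l)\le-\tfrac\kappa2\tilde\Pi ,
\]
and $\tilde\Pi_0=\tilde R^J\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Write $\mu_{t,y,z}=z\xi_t(\cdot,z)\rho(\cdot-y)$. We have $\int_{Q_1}\mu_{t,y,z}\,dy=z\xi_t(\cdot,z)$ and, by Jensen's inequality,
\begin{equation}\label{jensen}
\int_{Q_1}|\mu_{t,y,z}|_1^q\,dy\le z^q|\xi_t(\cdot,z)|_q^q,\qquad q\ge1.
\end{equation}
There are finitely many jumps, so It\^o's formula for the square of the norm reduces to the deterministic energy identity between the jumps. Local martingales are removed by stopping and monotone convergence.

(i) The kernel of $(\lambda-\cL)^{-1}$ is at most $C(1+\lambda)^{D/2-1}$. It\^o's formula for $|w|^2_{\bH_\lambda}$ gives
\[
2\|aw^2\|_1\le E\iiint|\mu_{t,y,z}|^2_{\bH_\lambda}\,dt\,dy\,\nu(dz),
\]
and the assertion follows from \eqref{jensen}.

(ii) Let $\tau_z=(z/\theta)^{2/D}$, and let $R_z,\tilde R_z$ be the corresponding operators. This choice gives
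\begin{equation}\label{clock}
z\tau_z^{-D/2}=\theta,\qquad z\tau_z\,\nu(dz)=\kappa\theta\beta\;z_0^{\alpha-p}z^p\,\nu(dz).
\end{equation}
Set $c=a\vee\kappa$ and $b=c-a$. For each atom $(t,y,z)$ of $N$ with $\delta<z\le z_0$, apply Lemma \ref{source} from time $t$ on, with $\mu=\mu_{t,y,z}$ and $\tau=\tau_z$. Let $h$ and $\Pi$ be the sums of the resulting functions over the atoms. They are adapted. Inequality \eqref{e1} follows from Lemma \ref{source}, \eqref{jensen} and \eqref{clock}.

Next we show that for $q\ge2$
\begin{equation}\label{Pi}
\|\Pi\|_q\le C\theta\beta^{1/q}[\xi]_q.
\end{equation}
For fixed $(t,x)$ we have $|\Pi_t(x)|\le\int\phi\,dN$, with the predictable integrand
\[
\phi(s,y,z)=I_{s\le t}\,e^{-\kappa(t-s)/(2\tau_z)}\tilde R_z^J|\mu_{s,y,z}|(x).
\]
Kunita's inequality \cite[Theorem 4.4.23]{Ap} and H\"older's inequality give
\[
E|\Pi_t(x)|^q\le CE\Big(\iiint\phi\,ds\,dy\,d\nu\Big)^q+CE\iiint\phi^q\,ds\,dy\,d\nu .
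\]
We integrate in $(t,x)$. By the inequalities of Minkowski and Young and by \eqref{clock}, the first term contributes at most
\[
C\Big(\int\frac{z\tau_z}\kappa\|\xi(\cdot,z)\|_q\,\nu(dz)\Big)^q\le C(\theta\beta[\xi]_q)^q.
\]
By \eqref{res}, \eqref{jensen} and \eqref{clock}, the second contributes at most
\[
C\int\frac{z\tau_z}\kappa\big(z\tau_z^{-D/2}\big)^{q-1}\|\xi(\cdot,z)\|_q^q\,\nu(dz)=C\theta^q\beta[\xi]_q^q.
\]
Since $\beta\le1$, this proves \eqref{Pi}.

Now let $\bar w=w-h$ and $W=\bar w+\Pi$. The jumps of $W$ are $R_z^J\mu_{t,y,z}$. Using $aw-ch=a\bar w-bh$ and $1-R_z^J=-\tau_z\cL\sum_{i=1}^JR_z^i$, we obtain
\[
dW_t=\cL(a\bar w-bh+g)_t\,dt+\iint R_z^J\mu_{t,y,z}\,\tilde N(dt,dy,dz),
\]
where
\[
g_t=\int z\tau_z\sum_{i=1}^JR_z^i\xi_t(\cdot,z)\,\nu(dz),\qquad\|g\|_2\le C\kappa\theta\beta[\xi]_2.
\]
By \eqref{res}, \eqref{jensen} and \eqref{clock},
\begin{equation}\label{qv}
E\iiint|R_z^J\mu_{t,y,z}|_\bH^2\,dt\,dy\,\nu(dz)\le C\kappa\theta^2\beta[\xi]_2^2.
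\end{equation}
The drift term in It\^o's formula for $|W|_\bH^2$ is the integral of
\[
I=-2(a\bar w-bh+g)(\bar w+\Pi).
\]
Since $0\le b\le\kappa$, and $|w|\le\ell$ where $b>0$, we have
\begin{align*}
-2a\bar w(\bar w+\Pi)&\le-\tfrac32a\bar w^2+2a\Pi^2,\\
2bh(w-h+\Pi)&\le2\kappa\ell|h|-\tfrac32bh^2+2\kappa\Pi^2,\\
-2g\Pi&\le\kappa\Pi^2+g^2/\kappa.
\end{align*}
Where $a\ge\kappa/2$ we have $-2g\bar w\le\frac12a\bar w^2+4g^2/\kappa$. Elsewhere $b>\kappa/2$ and $|\bar w|\le\ell+|h|$, so that $-2g\bar w\le2\ell|g|+bh^2+2g^2/\kappa$. Altogether
\[
I\le-a\bar w^2+3(a+\kappa)\Pi^2+5g^2/\kappa+2\ell(\kappa|h|+|g|).
\]
Hence $\|a\bar w^2\|_1$ is at most the right-hand side of \eqref{qv} plus
\[
3\|1+a\|_{m'}\|\Pi\|_{2m}^2+5\|g\|_2^2/\kappa+2\ell(\kappa\|h\|_1+\|g\|_1).
\]
Now \eqref{e2} follows from \eqref{Pi}, \eqref{e1} and the bound on $g$.
\end{proof}

\section{Existence, uniqueness and comparison theorems}

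We return to \eqref{SPDE}. Let $m\ge1$ and $\gamma,\varkappa\in(0,1]$.

\begin{assumption}\label{APhi}
$\Phi(0)=0$, and for $r\ne r'$
\[
\varkappa|r-r'|^{m-1}\le\frac{\Phi(r)-\Phi(r')}{r-r'}\le K(1+|r|+|r'|)^{m-1}.
\]
\end{assumption}

\begin{assumption}\label{Af}
The function $f$ is measurable and $|f|\le K$. It is uniformly continuous in $r$, uniformly in $x$, and $f(x,r)-Kr$ is nonincreasing in $r$. The initial value $\psi$ is $\mathscr F_0\times\mathscr B(Q)$-measurable and $|\psi|\le K$.
\end{assumption}

\begin{assumption}\label{Asigma}
The function $\sigma$ is nondecreasing, $|\sigma|\le K$, and $|\sigma(r)-\sigma(r')|\le K|r-r'|^\gamma$ for all $r,r'$.
\end{assumption}

\begin{assumption}\label{Aexp}
If $D<2$, then
\begin{equation}\label{low}
\gamma>\Big(1-\frac1\alpha\Big)\frac{(m+1)(D+2)}4.
\end{equation}
If $D\ge2$, then
\begin{equation}\label{high}
\gamma(p-\alpha)>(\alpha-1)\big(k-p\min(\gamma,\bar\gamma)\big),
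\end{equation}
where
\[
p=1+\frac2D,\qquad k=\frac{p(m+1)}2+\frac{m^2-1}{2m},\qquad
\bar\gamma=\begin{cases}p/2,&m=1,\\1/2,&m>1.\end{cases}
\]
\end{assumption}

\begin{remark}\label{range}
For all $m,D,\gamma$, Assumption \ref{Aexp} holds when $\alpha$ is close to $1$. For $m=1$, that is, for any increasing bi-Lipschitz $\Phi$, it reads
\[
\gamma>(1-1/\alpha)(1+D/2),
\]
provided $D\le2$ or $\gamma\le\frac12+\frac1D$. For the Laplacian and Lipschitz $\sigma$, it allows every $\alpha<2$ if $m=1$ and $d\le2$. If $m=2$, it allows $\alpha<9/5$, $19/15$ and $49/41$ for $d=1,2,3$ respectively.
\end{remark}

Given a mollifier $\rho$, a number $\delta>0$ and bounded predictable $F$ and $\xi$, let $\cS(\rho,\delta;F,\xi)$ denote the solution of
\begin{equation}\label{reg}
dv_t=\{\cL\Phi(v_t)+F_t\}\,dt+\iint_{z>\delta}z\,\xi_t(x)\rho(x-y)\,\tilde N(dt,dy,dz),\qquad v_0=\psi.
\end{equation}
Let $u^{\rho,\delta}$ denote the solution of \eqref{reg} with $F_t=f(\cdot,v_t)$ and $\xi_t=\sigma(v_{t-})$. Both are constructed path by path between the jumps; see Lemma \ref{det}. A sequence $(\rho_n,\delta_n)$ is \emph{admissible} if $\delta_n\to0$ and the supports of the $\rho_n$ shrink to the origin.

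\begin{definition}\label{sol}
A predictable function $u$ is a \emph{solution} of \eqref{SPDE} if there are an admissible sequence $(\rho_n,\delta_n)$ and uniformly bounded predictable $F_n,\xi_n$ such that, in measure,
\[
\cS(\rho_n,\delta_n;F_n,\xi_n)\to u,\qquad F_n\to f(\cdot,u),\qquad\xi_n\to\sigma(u).
\]
\end{definition}

One may take $F_n=f(\cdot,u)$ and $\xi_n=\sigma(u)$. The definition then asks that $u$ be the limit of the solutions of the equations with frozen coefficients, and this takes the place of the mild formulation.

\begin{theorem}\label{exist}
Let Assumptions \ref{APhi} through \ref{Aexp} hold. Then \eqref{SPDE} has a solution $u$, which is unique up to null sets. For every admissible sequence, $u^{\rho_n,\delta_n}\to u$ in measure. Moreover, $\Phi(u)\in L_1((0,T)\times Q)$ almost surely. If $\varphi$ belongs to the domain of $\cL$ and $\varphi,\cL\varphi$ are bounded, then for almost every $(\omega,t)$
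\begin{multline}\label{weak}
(u_t,\varphi)=(\psi,\varphi)+\int_0^t\{(\Phi(u_s),\cL\varphi)+(f(\cdot,u_s),\varphi)\}\,ds\\
+\int_{(0,t]}\int_Q\sigma(u_s(y))\varphi(y)\,L(ds,dy).
\end{multline}
\end{theorem}

\begin{theorem}\label{comp}
Let Assumptions \ref{APhi} through \ref{Aexp} hold, and let $(\bar f,\bar\psi)$ also satisfy Assumption \ref{Af}. Let $u$ and $\bar u$ be the solutions corresponding to $(f,\psi)$ and $(\bar f,\bar\psi)$. If $f\le\bar f$, then for almost every $t$
\[
E|(u_t-\bar u_t)^+|_1\le e^{Kt}E|(\psi-\bar\psi)^+|_1.
\]
In particular, if also $\psi\le\bar\psi$, then $u\le\bar u$ almost everywhere.
\end{theorem}

\begin{remark}
We do not prove that Assumption \ref{Aexp} is optimal. Some restriction is needed: for additive stable noise, already the linear heat equation has no random field solution when $\alpha\ge1+2/d$ (see \cite{DH} for the symmetric case). The scaling $u\mapsto A^{-1}u(At,A^{m/2}x)$ preserves $\partial_tu=\Delta u^m+1$, and it preserves the noise $u^\gamma\dot L$ exactly when
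\[
\gamma=(1-1/\alpha)(1+md/2).
\]
For $m=d=1$ and $\alpha=2$ this is the exponent $3/4$ of \cite{MP}. We reach every $\gamma$ above this value for $m=1$, in the range stated in Remark \ref{range}, but we fall short of it for $m>1$. Also, uniqueness is asserted in the class of Definition \ref{sol}, and not among all functions satisfying \eqref{weak}.
\end{remark}

\section{Auxiliary facts}

From now on Assumptions \ref{APhi} through \ref{Aexp} are in force. If $D=2$, we replace $D$ by a slightly larger number. Then \eqref{kernel} holds with another $K$, and the strict inequality \eqref{high} persists. The right-hand side of \eqref{high} is nonnegative. Thus we may assume $D\ne2$ and $\alpha<p=\min(2,1+2/D)$, as in Section 2.

\begin{lemma}\label{det}
(i) Let $G(t,x,r)$ be measurable, continuous in $r$ and bounded for bounded $r$, and let $G-Kr$ be nonincreasing in $r$. For $\phi\in L_\infty(Q)$, the problem $\partial_tu=\cL\Phi(u)+G(t,x,u)$, $u_0=\phi$, has a unique bounded solution. It is continuous in $L_1(Q)$, and
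\[
|u_t|_\infty\le e^{Kt}\big(|\phi|_\infty+t\sup|G(\cdot,\cdot,0)|\big).
\]

(ii) Let $w$ be the difference of two bounded solutions, and let $g$ be the difference of their forcing terms. Then for $s\le t$
\begin{equation}\label{kato}
|w_t^+|_1\le|w_s^+|_1+\int_s^t\int_Q(I_{w>0}\,g+I_{w=0}\,g^+)\,dx\,dr.
\end{equation}

(iii) Let $S_t$ be the solution operator for $G=0$, extended to $L_1(Q)$ by \eqref{kato}. If $\phi,\phi'$ are bounded, $c\ge0$ is a constant and $\cG\phi\le\cG\phi'+c$, then $\cG S_t\phi\le\cG S_t\phi'+c$.
\end{lemma}

\begin{proof}
The operator $-\cL\Phi$ is densely defined and $m$-accretive in $L_1(Q)$. Its resolvent preserves order and does not increase the supremum norm \cite{BS}, \cite{CP}. For $G$ independent of $r$, (i) and (ii) are then standard results of nonlinear semigroup theory \cite{Ba}. The solution is the limit of the implicit Euler scheme, so it agrees with the variational solution. For $G$ locally Lipschitz in $r$, one uses Picard iteration and the supremum bound. In general one mollifies $G$ in $r$. The approximate solutions are uniformly bounded, and they form a Cauchy sequence by \eqref{kato} and Gronwall's lemma, which also give uniqueness.

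It suffices to prove (iii) for one Euler step. Let $u-\varepsilon\cL\Phi(u)=\phi$ and $u'-\varepsilon\cL\Phi(u')=\phi'$, and put $V=\cG(u-u')$. Then $V+\varepsilon(\Phi(u)-\Phi(u'))\le c$, so $-\cL V=u-u'\le0$ on $\{V>c\}$. Since $P_t$ is sub-Markovian and $-\cL\ge1/K$,
\[
K^{-1}|(V-c)^+|_2^2\le(-\cL V,(V-c)^+)\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{L1}
Let $w$ be the difference of two solutions of equations of the form \eqref{reg} with the same $\rho$, where the noise coefficients are bounded and may depend on $z$, and the drifts are integrable. Suppose that the drifts differ by $F^{(1)}+F^{(2)}$ and the noise coefficients by $\xi^{(1)}+\xi^{(2)}$, where
\begin{itemize}
\item $F^{(1)}\le Kw$ on $\{w\ge0\}$;
\item $\xi^{(1)}_tw_{t-}\ge0$, and $\xi_t^{(1)}=0$ on $\{w_{t-}=0\}$.
\end{itemize}
Then
\[
E|w_t^+|_1\le e^{Kt}\Big(E|w_0^+|_1+\|(F^{(2)})^+\|_1+2\int z\|\xi^{(2)}(\cdot,z)\|_1\,\nu(dz)\Big).
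\]
\end{lemma}

\begin{proof}
At an atom $(t,y,z)$, the function $w^+$ increases by at most
\[
z\rho(\cdot-y)\big((\xi^{(1)})^++|\xi^{(2)}|\big).
\]
Between the jumps we use \eqref{kato}. The integrand there is at most
\[
Kw^++(F^{(2)})^++\int z\big(-(\xi^{(1)})^++|\xi^{(2)}|\big)\,\nu(dz).
\]
The terms containing $\xi^{(1)}$ cancel in expectation, and Gronwall's lemma applies.
\end{proof}

\begin{lemma}\label{dirac}
Let $\phi\in L_1(Q)$. Let $\mu_n\in L_\infty(Q)$ be all nonnegative or all nonpositive, and bounded in $L_1(Q)$. If $P_\varepsilon\mu_n$ converges in $L_1(Q)$ for every $\varepsilon>0$, then $S_t(\phi+\mu_n)$ converges in $L_1(Q)$ for every $t>0$.
\end{lemma}

\begin{proof}
Since $S_t$ is a contraction, we may assume that $\phi$ is bounded. By symmetry we may assume $\mu_n\ge0$. For $\mu=\mu_n$ set
\[
h_t=S_t(\phi+\mu)-S_t\phi\ge0,\qquad V=\cG h,\qquad W^\mu_t=\cG S_t(\phi+\mu).
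\]
Assumption \ref{APhi} gives $\partial_tV\le-\varkappa h^m\le\varkappa(1-h)=\varkappa\cL V+\varkappa$. Therefore
\begin{equation}\label{V}
0\le V_t\le\cG P_{\varkappa t}\mu+t.
\end{equation}
Let $\eta\in(0,1)$ and $\mu'=P_{\varkappa\eta}\mu$. We have $\cG\mu'\le\cG\mu$, and \eqref{V} says that $W^\mu_\eta\le\cG(S_\eta\phi+\mu')+\eta$. Two applications of Lemma \ref{det}(iii) give
\[
W_t^{\mu'}\le W_t^\mu,\qquad W^\mu_{t+\eta}\le\cG S_t(S_\eta\phi+\mu')+\eta.
\]
Also $|\cG S_t(S_\eta\phi+\mu')-W^{\mu'}_t|_1\le C|S_\eta\phi-\phi|_1$. Consequently, uniformly in $n$,
\begin{align*}
\int_0^T|W_t^\mu-W_t^{\mu'}|_1\,dt&\le\int_0^T\!\!\int_Q(W_t^\mu-W^\mu_{t+\eta})\,dx\,dt+C\eta+C|S_\eta\phi-\phi|_1\\
&\le C\eta+C|S_\eta\phi-\phi|_1 .
\end{align*}
The last expression tends to zero with $\eta$. For fixed $\eta$, the functions $W^{\mu_n'}$ converge in $L_1((0,T)\times Q)$ by the contraction property. Hence so do the functions $V^n$ corresponding to $\mu_n$.

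Fix $t_0>0$. By \eqref{V} and \eqref{kernel}, the $V^n$ are uniformly bounded on $[t_0,T]\times Q$, so they converge in $L_2$ there. The difference $w$ of any two bounded solutions satisfies
\begin{equation}\label{diss}
\frac d{dt}|w|_\bH^2\le-2\varkappa|w|_{m+1}^{m+1}.
\end{equation}
Since $|h^n_{t_0}|^2_\bH=(h^n_{t_0},V^n_{t_0})$ is bounded, \eqref{diss} shows that $h^n$ is bounded in $L_2((t_0,T)\times Q)$. Thus, as $n,l\to\infty$,
\[
\int_{t_0}^T|h^n-h^l|_\bH^2\,dt=\int_{t_0}^T(h^n-h^l,V^n-V^l)\,dt\to0.
\]
By \eqref{diss} again, $h^n-h^l\to0$ in $L_{m+1}((2t_0,T)\times Q)$. As $|h_t^n-h_t^l|_1$ is nonincreasing in $t$, it tends to zero for every $t\in(2t_0,T]$. Finally, $t_0$ and $T$ are arbitrary.
\end{proof}

In the rest of this section $\nu$ is carried by a bounded interval $(0,M]$, and constants may depend on $M$. By Lemma \ref{det}(i), the supremum of a regularized solution is then bounded by a polynomial in the number of jumps. In particular it has finite moments of all orders.

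\begin{lemma}\label{fixed}
If $\delta>0$ is fixed and the supports of the $\rho_n$ shrink to the origin, then $u^n:=u^{\rho_n,\delta}$ converges in the norm $\|\cdot\|_1$.
\end{lemma}

\begin{proof}
Between the jumps, $u^n$ follows the flow $\hat S_t$ of Lemma \ref{det} with the bounded forcing $G=f-\sigma\int_{z>\delta}z\,\nu(dz)$. By \eqref{kato},
\[
|\hat S_t\phi-\hat S_t\phi'|_1\le e^{Kt}|\phi-\phi'|_1,\qquad|\hat S_\eta\phi-S_\eta\phi|_1\le C\eta .
\]
Writing $\hat S_t=\hat S_{t-\eta}\hat S_\eta$ and letting $\eta\to0$, we see that Lemma \ref{dirac} holds for $\hat S_t$ too.

We argue by induction over the atoms $(t_j,y_j,z_j)$ with $z_j>\delta$, taken in chronological order. Suppose that $u^n_{t_j-}\to\phi$ in $L_1(Q)$ in probability, and put $\chi=\sigma(\phi)I_Q$. The point $y_j$ is uniform on $Q_1$ and independent of the functions $u^n_{t_j-}$. Averaging over $y_j$, and using that $\rho_n$ is an approximate identity, we obtain
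\[
\big|\big(\sigma(u^n_{t_j-})-\chi(y_j)\big)\rho_n(\cdot-y_j)\big|_1\to0
\]
in probability. In the same way, $P_\varepsilon\rho_n(\cdot-y_j)\to p_\varepsilon(\cdot,y_j)I_Q(y_j)$ in $L_1(Q)$ in probability. So, up to an error that tends to zero in $L_1(Q)$, we have $u^n_{t_j}=\phi+\mu_n$ with $\mu_n=z_j\chi(y_j)\rho_n(\cdot-y_j)$.

Given two subsequences, pass to further subsequences along which these convergences hold almost surely for all rational $\varepsilon$. Interlace them and apply Lemma \ref{dirac}. It follows that $u^n_{t-}$ is Cauchy in $L_1(Q)$ in probability for $t_j<t\le t_{j+1}$, which completes the induction. Finally, $|u^n_t|_1\le C(1+\text{number of jumps})$ uniformly in $n$, so dominated convergence applies.
\end{proof}

Let $w=\tilde v-v$ be the difference of two regularized solutions. We set
\[
a=\frac{\Phi(\tilde v)-\Phi(v)}{w},
\]
with $a=1$ where $w=0$. Since $a\ge\varkappa|w|^{m-1}$, Assumption \ref{Alin}(iii) holds with
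\begin{equation}\label{kappa}
\kappa=\varkappa\ell^{m-1}\qquad\text{for any }\ell\in(0,1].
\end{equation}
If $m=1$, it also holds with $\kappa=\varkappa$ and $\ell=0$.

Suppose $w=\bar w+h$. Where $|h|\le|\bar w|$ we have $\varkappa|w|^{m+1}\le4a\bar w^2$, and elsewhere $\varkappa|w|^m\le2a|h|$. Hence
\begin{equation}\label{wm}
\|w\|_m^m\le C\|a\bar w^2\|_1^{m/(m+1)}+C\|ah\|_1 .
\end{equation}

\begin{lemma}\label{apriori}
(i) Let $w=\tilde v-v$ satisfy \eqref{lin} with $|\xi|\le C$, and let $\|v\|_m\le C$ and $\|w\|_m<\infty$. If $D<2$, assume $(1+\lambda)^{D/2-1}z_0^{2-\alpha}\le C$. If $D>2$, assume $\lambda=0$, \eqref{kappa}, and $\beta\le1$ for some $\theta\le C$. Then $\|w\|_m+\|1+a\|_{m'}\le C$.

(ii) Let $v$ range over all functions $\cS(\rho,\delta;F,\xi)$ with $|F|,|\xi|\le K$. Then $\|v\|_m\le C$, and the family $\Phi(v)$ is uniformly integrable on $\Omega\times(0,T)\times Q$.
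\end{lemma}

\begin{proof}
(i) By Assumption \ref{APhi}, $\|1+a\|_{m'}\le C(1+\|w\|_m)^{m-1}$. Theorem \ref{energy} and \eqref{wm}, with $h=0$ if $D<2$, give
\[
\|w\|_m^m\le C(1+\|w\|_m)^{m(m-1)/(m+1)}.
\]
The exponent on the right is smaller than $m$.

(ii) Let $v^0=\cS(\rho,\delta;F,0)$, so that $|v^0|\le C$. The difference $w=v-v^0$ satisfies \eqref{lin} with $\lambda=0$ and $z_0=M$. We apply (i) with $\ell=1$ and a fixed large $\theta$, and obtain the bounds on $\|v\|_m$ and $\|1+a\|_{m'}$.

Next, $\Phi(v)=\Phi(v^0)+a\bar w+ah$. If $D>2$, Theorem \ref{energy} gives $\|ah\|_1\le C\theta^{1-p}$ and $\|a\bar w^2\|_1\le C(\theta)$ for every large $\theta$. If $D<2$, the same holds with $h=0$. For a measurable set $B$,
\[
\|I_Ba\bar w\|_1^2\le\|I_Ba\|_1\|a\bar w^2\|_1 .
\]
Since $a$ is bounded in $L_{m'}$ and $m'>1$, uniform integrability follows.
\end{proof}

\section{Proof of Theorems \ref{exist} and \ref{comp}}

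The main step is the following stability property.

\begin{lemma}\label{stab}
Let $\nu$ be carried by $(0,M]$. Let $\rho_n$ be arbitrary mollifiers, and let $\delta_n,\delta_n'\to0$. Set $u^n=u^{\rho_n,\delta_n}$ and $v^n=\cS(\rho_n,\delta_n';F_n,\xi_n)$, where $F_n$ and $\xi_n$ are uniformly bounded and
\[
\|F_n-f(\cdot,v^n)\|_1+\|\xi_n-\sigma(v^n)\|_1\to0.
\]
Then $\|u^n-v^n\|_1\to0$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. Numbers $z_0>0$ and $\lambda\ge0$ depending on $\eta$ will be chosen below. Constants $C$ are independent of $n$ and $\eta$, and $o(1)$ refers to $n\to\infty$ with $\eta$ fixed. We drop the index $n$ and assume $\delta,\delta'<z_0$.

Let $\tilde v$ solve the equation of the form \eqref{reg} whose drift and noise coefficient are
\[
F-\lambda(\Phi(\tilde v)-\Phi(v))\qquad\text{and}\qquad\sigma(\tilde v_{t-})I_{\delta<z\le z_0}+\xi_tI_{z>z_0}.
\]
It exists by Lemma \ref{det}. Thus $\tilde v$ reacts to small jumps as $u$ does, and it copies the large jumps of $v$. The difference $w=\tilde v-v$ satisfies \eqref{lin} with the coefficient
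\[
\hat\xi=\sigma(\tilde v_{t-})I_{\delta<z\le z_0}-\xi I_{\delta'<z\le z_0}.
\]
Almost everywhere we have
\[
|\hat\xi|\le C(|w|\wedge1)^\gamma+|\xi-\sigma(v)|+CI_{z\le\delta\vee\delta'}.
\]
So for any fixed $\gamma_1\in(0,\gamma]$ and $q\ge1$,
\begin{equation}\label{self}
[\hat\xi]_q\le C\big\||w|^{\gamma_1}\big\|_q+o(1).
\end{equation}

We claim that $z_0$ and $\lambda$ can be chosen so that, for some $\varepsilon>0$ independent of $\eta$ and for all large $n$,
\begin{equation}\label{claim}
\|w\|_1\le C\eta,\qquad\lambda\|aw\|_1+z_0^{1-\alpha}\eta^\gamma\le C\eta^\varepsilon.
\end{equation}
With the choices below Lemma \ref{apriori} applies, so that $\|1+a\|_{m'}\le C$.

\emph{Case $D<2$.} Since $\sigma$ is bounded, we may decrease $\gamma$ slightly and assume $\gamma<1$. For a small $\varepsilon_1>0$ put
\[
\lambda=\eta^{\varepsilon_1-(m+1)/2},\qquad z_0^{2-\alpha}=\lambda^{1-D/2}\eta^{m+1-2\gamma},
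\]
and write $[\hat\xi]_2=\eta^\gamma Y$. Theorem \ref{energy}(i) gives $\|aw^2\|_1\le C\eta^{m+1}Y^2$, and hence $\|w\|_{m+1}\le C\eta(1+Y)$. By \eqref{self} with $q=2$ and $\gamma_1=\gamma$,
\[
Y\le C(1+Y)^\gamma+o(1).
\]
Therefore $Y\le C$ for large $n$. It follows that $\|w\|_1\le C\eta$ and
\[
\lambda\|aw\|_1\le\lambda\|a\|_1^{1/2}\|aw^2\|_1^{1/2}\le C\eta^{\varepsilon_1}.
\]
Finally, $z_0^{1-\alpha}\eta^\gamma$ is a power of $\eta$ with exponent
\[
\frac1{2-\alpha}\Big\{\gamma\alpha-(\alpha-1)\Big(\frac{(m+1)(D+2)}4+\varepsilon_1\Big(1-\frac D2\Big)\Big)\Big\}.
\]
By \eqref{low}, this is positive for small $\varepsilon_1$.

\emph{Case $D>2$.} Choose $\gamma_1<\min(\gamma,\bar\gamma)$ so that \eqref{high} holds with $\gamma_1$ in place of $\min(\gamma,\bar\gamma)$. Put $\lambda=0$ and
\[
\ell=\eta^{\frac{m+1}{2m}},\qquad\kappa=\varkappa\ell^{m-1},\qquad\theta=\eta^{\frac{m+1}2-\gamma_1},\qquad z_0^{p-\alpha}=\kappa\theta^p=\varkappa\eta^{k-p\gamma_1}.
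\]
Then $\beta=1$, and by the choice of $\gamma_1$ the quantity $z_0^{1-\alpha}\eta^\gamma$ is a constant times a positive power of $\eta$. Write $X=[\hat\xi]_{2m}=\eta^{\gamma_1}Y$, so that $\theta X=\ell^mY$. Theorem \ref{energy}(ii) gives
\[
\|a\bar w^2\|_1\le C\eta^{m+1}(1+Y)^2,\qquad\|ah\|_1\le C\ell^{2m-1}Y\le C\eta^mY,
\]
where we used $(2m-1)(m+1)\ge2m^2$. By \eqref{wm}, $\|w\|_m\le C\eta(1+Y)$. If $m>1$, then $2m\gamma_1\le m$, and so
\begin{equation}\label{mom}
\big\||w|^{\gamma_1}\big\|_{2m}\le C\eta^{\gamma_1}(1+Y)^{\gamma_1}.
\end{equation}

If $m=1$, we apply Theorem \ref{energy}(ii) once more, with $\kappa=\varkappa$, $\ell=0$, and $s\theta$ in place of $\theta$, where $s\ge1$. Now $\beta=s^{-p}$, and we obtain a decomposition of $w$ with
\[
\|h\|_1\le Cs^{1-p}\eta Y,\qquad\|\bar w\|_2^2\le Cs^{2-p}\eta^2Y^2.
\]
By Chebyshev's inequality, the set $\{|w|>2s\eta(1+Y)\}$ has measure at most $Cs^{-p}$. This holds for every $s\ge1$, and $2\gamma_1<p$. Hence \eqref{mom} is true for $m=1$ as well.

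By \eqref{self} and \eqref{mom}, $Y\le C(1+Y)^{\gamma_1}+o(1)$. So $Y\le C$ for large $n$, and \eqref{claim} is proved.

It remains to compare $u$ with $\tilde v$. We apply Lemma \ref{L1} to $\pm(u-\tilde v)$, with the following functions multiplied by $\pm1$:
\begin{align*}
F^{(1)}&=f(\cdot,u)-f(\cdot,\tilde v),&F^{(2)}&=f(\cdot,\tilde v)-F+\lambda aw,\\
\xi^{(1)}&=(\sigma(u_{t-})-\sigma(\tilde v_{t-}))I_{z>\delta},&\xi^{(2)}&=(\sigma(\tilde v_{t-})-\xi)I_{z>z_0}.
\end{align*}
The sign condition on $\xi^{(1)}$ holds because $\sigma$ is nondecreasing. By \eqref{tail}, $\int_{z>z_0}z\,\nu(dz)\le Cz_0^{1-\alpha}$. Let $\omega_f$ be a concave modulus of continuity of $f$. Jensen's inequality and \eqref{claim} give
\[
\|u-\tilde v\|_1\le C\big(\omega_f(\eta)+\lambda\|aw\|_1+z_0^{1-\alpha}\eta^\gamma\big)+o(1).
\]
Thus $\limsup_n\|u^n-v^n\|_1\le C(\eta+\omega_f(\eta)+\eta^\varepsilon)$. We conclude by letting $\eta\to0$.
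\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Assume first that $\nu$ is carried by $(0,M]$. Lemma \ref{stab}, applied with $v^n=u^{\rho_n,\delta_n'}$, shows that
\[
\sup_\rho\|u^{\rho,\delta}-u^{\rho,\delta'}\|_1\to0\qquad\text{as }\delta,\delta'\to0.
\]
Together with Lemma \ref{fixed}, this implies that $u^n=u^{\rho_n,\delta_n}$ is Cauchy in $\|\cdot\|_1$ for every admissible sequence. Interlacing two admissible sequences shows that the limit $u$ is always the same. It has a predictable version, and it is a solution, with $F_n=f(\cdot,u^n)$ and $\xi_n=\sigma(u^n_{t-})$.

By Lemma \ref{apriori}(ii), $\|\Phi(u^n)-\Phi(u)\|_1\to0$. Test \eqref{reg} with $\varphi$. The integrands of the stochastic integrals,
\[
zI_{z>\delta_n}\int_Q\xi_n(x)\varphi(x)\rho_n(x-y)\,dx,
\]
converge to $z\sigma(u(y))\varphi(y)I_Q(y)$ in $L_2(P\times dt\times dy\times\nu)$. Passing to the limit gives \eqref{weak}.

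Let $v$ be any solution, and let $v^n=\cS(\rho_n,\delta_n;F_n,\xi_n)$ be as in Definition \ref{sol}. Then $F_n-f(\cdot,v^n)$ and $\xi_n-\sigma(v^n)$ tend to zero boundedly in measure. By Lemma \ref{stab}, $\|u^{\rho_n,\delta_n}-v^n\|_1\to0$. Hence $v=u$.

For general $\nu$, let $T_M$ be the first time of an atom with $z>M$, and let $c_M=\int_{z>M}z\,\nu(dz)$. Consider the truncated problem with L\'evy measure $I_{z\le M}\nu$ and drift $f-c_M\sigma$. This drift satisfies Assumption \ref{Af} with a larger $K$. For $\delta<M$, the process $u^{\rho,\delta}$ coincides before $T_M$ with the corresponding process for the truncated problem. Since $P(T_M\le T)\to0$ as $M\to\infty$, we obtain convergence in measure, existence, the integrability of $\Phi(u)$, and \eqref{weak}.

For uniqueness, let $v^n\to v$ be as in Definition \ref{sol}. In the truncated problem, use the coefficients $(F_n-c_M\xi_n,\xi_n)$ up to time $T_M$. After $T_M$, use $(f-c_M\sigma,\sigma)$ evaluated at the solution itself. The resulting processes equal $v^n$ before $T_M$ and satisfy the hypotheses of Lemma \ref{stab}. Hence $v=u$ before $T_M$, for every $M$.
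\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Take an admissible sequence, and let $u^n$ and $\bar u^n$ be the regularized solutions for $(f,\psi)$ and $(\bar f,\bar\psi)$. Apply Lemma \ref{L1} with
\begin{align*}
F^{(1)}&=f(\cdot,u^n)-f(\cdot,\bar u^n),&F^{(2)}&=f(\cdot,\bar u^n)-\bar f(\cdot,\bar u^n)\le0,\\
\xi^{(1)}&=(\sigma(u^n_{t-})-\sigma(\bar u^n_{t-}))I_{z>\delta_n},&\xi^{(2)}&=0.
\end{align*}
This gives $E|(u^n_t-\bar u^n_t)^+|_1\le e^{Kt}E|(\psi-\bar\psi)^+|_1$. By Theorem \ref{exist}, $u^n\to u$ and $\bar u^n\to\bar u$ almost everywhere along a subsequence. Fatou's lemma finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ap} D. Applebaum, \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed., Cambridge University Press, 2009.
\bibitem{Ba} V. Barbu, \emph{Nonlinear Differential Equations of Monotone Types in Banach Spaces}, Springer, 2010.
\bibitem{BM} V. Barbu and C. Marinelli, Strong solutions for stochastic porous media equations with jumps, arXiv:0802.3594.
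\bibitem{BCL} Q. Berger, C. Chong and H. Lacoin, The stochastic heat equation with multiplicative L\'evy noise: existence, moments, and intermittency, arXiv:2111.07988.
\bibitem{BG} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, J. Funct. Anal. 87 (1989).
\bibitem{BS} H. Brezis and W. A. Strauss, Semi-linear second-order elliptic equations in $L^1$, J. Math. Soc. Japan 25 (1973).
\bibitem{Ch} C. Chong, Stochastic PDEs with heavy-tailed noise, Stochastic Process. Appl. 127 (2017).
\bibitem{CP} M. G. Crandall and M. Pierre, Regularizing effects for $u_t+A\varphi(u)=0$ in $L^1$, J. Funct. Anal. 45 (1982).
\bibitem{DH} R. C. Dalang and T. Humeau, Random field solutions to linear SPDEs driven by symmetric pure jump L\'evy space-time white noises, Electron. J. Probab. 24 (2019).
\bibitem{DGG1} K. Dareiotis, M. Gerencs\'er and B. Gess, Entropy solutions for stochastic porous media equations, J. Differential Equations 266 (2019).
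\bibitem{DGG2} K. Dareiotis, M. Gerencs\'er and B. Gess, Porous media equations with multiplicative space-time white noise, Ann. Inst. Henri Poincar\'e Probab. Stat. 57 (2021).
\bibitem{DG} K. Dareiotis and I. Gy\"ongy, A comparison principle for stochastic integro-differential equations, Potential Anal. 41 (2014).
\bibitem{DP} C. Donati-Martin and E. Pardoux, White noise driven SPDEs with reflection, Probab. Theory Related Fields 95 (1993).
\bibitem{FL} Z. Fu and Z. Li, Stochastic equations of non-negative processes with jumps, Stochastic Process. Appl. 120 (2010).
\bibitem{Ko} P. Kotelenez, Comparison methods for a class of function valued stochastic partial differential equations, Probab. Theory Related Fields 93 (1992).
\bibitem{Kr} N. V. Krylov, Maximum principle for SPDEs and its applications, in \emph{Stochastic Differential Equations: Theory and Applications}, World Scientific, 2007.
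\bibitem{LM} Z. Li and L. Mytnik, Strong solutions for stochastic differential equations with jumps, Ann. Inst. Henri Poincar\'e Probab. Stat. 47 (2011).
\bibitem{My} L. Mytnik, Stochastic partial differential equation driven by stable noise, Probab. Theory Related Fields 123 (2002).
\bibitem{MP} L. Mytnik and E. Perkins, Pathwise uniqueness for stochastic heat equations with H\"older continuous coefficients: the white noise case, Probab. Theory Related Fields 149 (2011).
\bibitem{NX} M. Niu and B. Xie, Comparison theorem and correlation for stochastic heat equations driven by L\'evy space-time white noises, Discrete Contin. Dyn. Syst. Ser. B 24 (2019).
\bibitem{P} M. Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure, Nonlinear Anal. 6 (1982).
\bibitem{PS} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, SIAM J. Math. Anal. 28 (1997).
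\bibitem{SLB} E. Saint Loubert Bi\'e, \'Etude d'une EDPS conduite par un bruit poissonnien, Probab. Theory Related Fields 111 (1998).
\bibitem{WZ} W. Wu and J. Zhai, Stochastic generalized porous media equations driven by L\'evy noise with increasing Lipschitz nonlinearities, arXiv:2009.06437.
\bibitem{YZ} X. Yang and X. Zhou, Pathwise uniqueness for an SPDE with H\"older continuous coefficient driven by $\alpha$-stable noise, Electron. J. Probab. 22 (2017).
\end{thebibliography}

\end{document}
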